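\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\hc}{\widehat{\chi}}
\newcommand{\ris}[1]{\langle q\rangle_{#1}}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\ka}{\kappa}

\title{Reciprocity for the chromatic polynomial beyond the clique number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The chromatic polynomial of a graph is divisible by $q(q-1)\cdots(q-d+1)$ for every $d$ up to the chromatic number. Bernardi and Nadeau interpreted the derivatives of the quotient at non-positive integers when the graph has a clique of size $d$. We extend this to graphs with a clique of size $d-1$, and give a signed formula for all graphs. We then prove, with no assumption on cliques, that these derivatives alternate in sign for all graphs if $d\leq 5$, and for all but finitely many connected graphs for each larger $d$. The finitely many remaining cases are left open.
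\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simple graph on the vertex set $[n]=\{1,\ldots,n\}$, where $n\geq1$. We write $\chi_G$ for its chromatic polynomial, $\ka(G)$ for its chromatic number, $\omega(G)$ for its clique number, and $G[U]$ for the subgraph induced by $U$. The quotient
$$\hc_d(q):=\frac{\chi_G(q)}{q(q-1)\cdots(q-d+1)}$$
is a polynomial exactly when $d\leq\ka(G)$. This article is about the numbers $\hc_d^{(i)}(-j)$, for integers $i,j\geq0$, in this whole range of $d$.

They are understood for $d\leq\omega(G)$. Suppose that the vertices $1,\ldots,k$ form a clique. Call \emph{$(k,i,j)$-tuple} a sequence $((V_1,\ga_1),\ldots,(V_{k+i+j},\ga_{k+i+j}))$ in which
\begin{itemize}
\item the \emph{blocks} $V_\ell$ are disjoint and cover $[n]$, and $\ell\in V_\ell$ for $\ell\leq k$,
\item each $\ga_\ell$ is an acyclic orientation of $G[V_\ell]$,
\item for $\ell\leq k+i$, the block $V_\ell$ is non-empty and $\min(V_\ell)$ is the only source of $\ga_\ell$.
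\end{itemize}
Bernardi and Nadeau \cite[Theorem 4.5]{BN} proved that
\begin{equation}\label{eq:BN}
(-1)^{n-k-i}\,\hc_k^{(i)}(-j)=\#\{(k,i,j)\textrm{-tuples}\}.
\end{equation}
Their main theorem is the case $k=0$. Our first result divides out one more root, which need not come from a clique.

Fix an integer $a$ with $k\leq a<\ka(G)$. A \emph{colored} $(k,i,j)$-tuple has a color in $[a+j]$ attached to each block. The first $k$ blocks receive $1,\ldots,k$, the last $j$ blocks receive $a+1,\ldots,a+j$, and the colors of the $i$ middle blocks are arbitrary. Vertices inherit the color of their block. A colored tuple is \emph{anchored} if either
\begin{itemize}
\item some vertex has a color greater than $a$, and the least such vertex lies in one of the last $j$ blocks, or
\item no vertex has a color greater than $a$, and the lexicographically first monochromatic edge of $G$ has both ends in the same block.
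\end{itemize}
In the second case a monochromatic edge exists because $a<\ka(G)$.

\begin{thm}\label{thm:count}
Suppose that $1,\ldots,k$ form a clique of $G$, let $k\leq a<\ka(G)$, and let $R(q)=\hc_k(q)/(q-a)$. For all $i,j\geq 0$, the number of anchored $(k,i,j)$-tuples is
$$N_a(i,j)=(a+j)^{i+1}\,(-1)^{n-k-1-i}\,R^{(i)}(-j).$$
In particular the case $a=k$ interprets $\hc_{k+1}^{(i)}(-j)$. Moreover, for $1\leq k<d\leq\ka(G)$,
\begin{equation}\label{eq:signed}
(-1)^{n-d-i}\,\hc_d^{(i)}(-j)=\sum_{a=k}^{d-1}\frac{(-1)^{a-k}}{(a-k)!\,(d-1-a)!}\cdot\frac{N_a(i,j)}{(a+j)^{i+1}}.
\end{equation}
\end{thm}

For example, the cycle $1,2,3,4,5$ has no triangle, and $\hc_3(q)=q^2-2q+2$. Take $k=a=2$, $i=1$, $j=0$. There are 6 tuples, hence 12 colored tuples. The 6 in which $5\in V_1$ are anchored. Among the others, the anchored ones are the 2 in which $3\in V_2$ and $V_3$ has color 2. This makes $8=-2^2\,\hc_3'(0)$.

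Formula \eqref{eq:signed} applies to every graph (take $k=1$), but it does not reveal the sign of the result. Our main theorem shows that the sign in \eqref{eq:BN} persists far beyond the clique number.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $G$ be a graph on $n$ vertices and let $2\leq d\leq\ka(G)$. The inequality
\begin{equation}\label{eq:sign}
(-1)^{n-d-i}\,\hc_d^{(i)}(-j)\geq0
\end{equation}
holds for all $i,j\geq0$ in each of the following cases:
\begin{itemize}
\item[(a)] $G$ has at least $\exp(C\log^2d)$ edges,
\item[(b)] $d\leq5$,
\item[(c)] $d\leq\omega(G)+1$,
\item[(d)] $G$ has a subgraph of chromatic number at least $d$ and independence number at most $2$.
\end{itemize}
Moreover, for every connected graph $G$, it holds for all $i\geq2d^2$ and $j\geq0$.
\end{thm}

Thus for each $d$, at most finitely many connected graphs violate \eqref{eq:sign}. Planar graphs satisfy it for all $d\leq \ka(G)$ by (b), and so do line graphs of simple graphs by (c) and Vizing's theorem. We conjecture that there is no exception at all, but we have not proved this for $d\geq6$.

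Identity \eqref{eq:BN} unifies theorems of Stanley \cite{Stanley}, Greene and Zaslavsky \cite{GZ} and Gessel \cite{Gessel}; see also Lass \cite{Lass}. A signed version at positive integers appears in \cite{SY}, and inequalities for derivatives on the negative axis are studied in \cite{Dong,NY,Yang}. The sign in case (c), though not the interpretation, can also be obtained from known results (Remark~\ref{rem:Bry}). We know of no earlier general result on the sign of the derivatives of $\hc_d$ for $d\geq\omega(G)+2$. Our proof of (a) relies on Huh's log-concavity theorem \cite{Huh} and on an inequality of Dong, Ge, Gong, Ning, Ouyang and Tay \cite{Dong}.

Section~\ref{sec:lemmas} collects some counting lemmas, and Section~\ref{sec:count} proves Theorem~\ref{thm:count} and case (c). Section~\ref{sec:series} treats high derivatives and case (b). Case (a) is proved in Section~\ref{sec:large}. Section~\ref{sec:special} contains case (d) and discusses what remains open.

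\section{Partitions and deletion-contraction: counting lemmas}\label{sec:lemmas}
Let $F_G(q)=(-1)^n\chi_G(-q)$ and $\ris d=q(q+1)\cdots(q+d-1)$. The polynomial $F_G$ is monic with non-negative coefficients, and $F_G=F_{G-e}+F_{G/e}$ for every edge $e$. Parallel edges are always merged.

The left-hand side of \eqref{eq:sign} is the $i$th derivative of $F_G/\ris d$ at $q=j$. So \eqref{eq:sign} holds for all $i\geq i_0$ and $j\geq0$ as soon as the coefficients of $F_G/\ris d$ of degree at least $i_0$ are non-negative. Choosing one vertex in each component of $G$ and identifying these vertices divides $F_G$ by a power of $q$, and changes neither $\ka(G)$ nor the number of edges. Hence \emph{we may assume that $G$ is connected in cases} (a) \emph{and} (b).

For $B\neq\emptyset$, let $c(B)$ be the number of acyclic orientations of $G[B]$ whose only source is $\min(B)$. By \eqref{eq:BN} with $k=j=0$,
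\begin{equation}\label{eq:part}
F_G(q)=\sum_{\pi}\prod_{B\in\pi}q\,c(B),
\end{equation}
where $\pi$ runs over the set partitions of $[n]$. In particular $c(B)$ is the linear coefficient of $F_{G[B]}$, so it does not depend on the labeling. By \eqref{eq:BN} with $(k,i,j)=(0,0,1)$, the number of acyclic orientations of $G$ is $F_G(1)$.

\begin{lemma}\label{lem:edge}
If $uv$ is an edge, then the partitions in which $u$ and $v$ share a block contribute $F_G(q)/(q+1)$ to \eqref{eq:part}.
\end{lemma}
\begin{proof}
Relabel so that $\{u,v\}=\{1,2\}$. By \eqref{eq:BN} with $k=2$ and $j=0$, the other partitions contribute $q^2F_G/\ris2=qF_G/(q+1)$.
\end{proof}

The next lemma is standard.

\begin{lemma}\label{lem:vertex}
Let $u$ be a vertex of degree $\de$.
\begin{itemize}
\item[(i)] $F_G=qF_{G-u}+\sum_{\ell=1}^\de F_{G_\ell}$, where each $G_\ell$ is $G-u$ with some edges added.
\item[(ii)] $F_G=(q+\de)F_{G-u}+\sum_HF_H$, where each $H$ is obtained from $G-u$ by adding edges and contracting one of them. The sum is empty if $\de=1$.
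\item[(iii)] $F_G(\rho)\leq\rho(1+1/\rho)^\de F_{G-u}(\rho)$ for all $\rho>0$.
\end{itemize}
\end{lemma}
\begin{proof}
For (i), apply deletion-contraction to the edges at $u$ in turn. For (ii), do the same with the added edges of each $G_\ell$. By Whitney's theorem \cite{Whitney}, $F_G(\rho)=\sum_A\rho^{n-|A|}$, summed over the edge sets $A$ containing no broken circuit. Each such $A$ is the union of such a set for $G-u$ and a set of edges at $u$. This gives (iii).
\end{proof}

\section{Coloring the blocks: proof of Theorem~\ref{thm:count}}\label{sec:count}
Let $\widehat F=F_G/\ris k$ and $S=\widehat F/(q+a)$, so that $S(q)=(-1)^{n-k-1}R(-q)$. Fix $j$, and give each colored $(k,i,j)$-tuple the weight $t^i/i!$. By \eqref{eq:BN} and Taylor's formula, the total weight over all $i$ is
\begin{equation}\label{eq:total}
\widehat F\big(j+(a+j)t\big)=(1+t)\,(a+j)\,S\big(j+(a+j)t\big).
\end{equation}
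We claim that the anchored tuples carry the fraction $1/(1+t)$ of this weight.

Fix the coloring of the vertices, and let $W_b$ be the set of vertices of color $b$. Dividing by $i!$ amounts to making the middle blocks unordered, each with weight $t$. So by \eqref{eq:part}, the tuples inducing this coloring have total weight
$$\prod_{b\leq k}\frac{F_{G[W_b]}(t)}{t}\prod_{k<b\leq a}F_{G[W_b]}(t)\prod_{b>a}F_{G[W_b]}(1+t).$$
For $b>a$, we have expanded the number of acyclic orientations of the block $V_{k+i+b-a}$ by \eqref{eq:part} at $q=1$. In the resulting factor $\sum_\pi\prod_{B\in\pi}(1+t)c(B)$, the term $1$ means that $B$ is included in $V_{k+i+b-a}$, and the term $t$ means that $B$ is a middle block.

The coloring determines which of the two anchoring conditions applies, and to which vertex or edge. The first condition replaces $1+t$ by $1$ for the part $B$ containing a given vertex, so it divides one factor of the product by $1+t$. The second condition requires the ends of a given edge of some $G[W_b]$, with $b\leq a$, to share a block. By Lemma~\ref{lem:edge}, it also divides one factor by $1+t$. This proves the claim.

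By \eqref{eq:total} we get $\sum_iN_a(i,j)t^i/i!=(a+j)S(j+(a+j)t)$, that is, $N_a(i,j)=(a+j)^{i+1}S^{(i)}(j)$. To obtain \eqref{eq:signed}, multiply the partial fraction expansion
$$\prod_{a=k}^{d-1}\frac1{q+a}=\sum_{a=k}^{d-1}\frac{(-1)^{a-k}}{(a-k)!\,(d-1-a)!}\cdot\frac1{q+a}$$
by $\widehat F$, and differentiate $i$ times at $q=j$. This completes the proof of Theorem~\ref{thm:count}.

Case (c) of Theorem~\ref{thm:main} follows from \eqref{eq:BN} if $d\leq\omega(G)$, and from Theorem~\ref{thm:count} with $k=a=\omega(G)$ otherwise.

\begin{remark}\label{rem:Bry}
A clique is a modular flat. By a theorem of Brylawski \cite{Bry}, $\hc_k$ is therefore essentially the reduced characteristic polynomial of a representable matroid, so $\widehat F$ has log-concave coefficients \cite{Huh}. Dividing such a polynomial by a factor $q+a$ leaves non-negative coefficients. This is another route to the sign in case (c). It cannot be iterated directly, because this division does not preserve log-concavity in general.
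\end{remark}

\section{Power series, high derivatives, and the case $d\leq5$}\label{sec:series}
The hypothesis $d\leq\ka(G)$ is lost when edges are deleted, so we drop it. For any graph $G$ and any $d\geq2$, let $b_{d,i}(G)$ be the coefficient of $q^i$ in the \emph{power series} $F_G/\ris d$. Then
\begin{equation}\label{eq:dc}
b_{d,i}(G)=b_{d,i}(G-e)+b_{d,i}(G/e).
\end{equation}
A similar use of deletion-contraction, for division by powers of $q-1$, is made in \cite{WYZ}.

\subsection{Reduction to graphs with $d+i$ vertices}
\begin{lemma}\label{lem:tree}
If $F_G=\ris r(q+1)^{n-r}$ with $r\geq1$, then $b_{d,i}(G)\geq0$ for $i\leq n-d$. In particular this holds for trees.
\end{lemma}
\begin{proof}
Since $(q+1)\ris m=\frac1m\ris{m+1}+(1-\frac1m)\,q\ris m$, the polynomial $F_G$ is a convex combination of the polynomials $q^{n-m}\ris m$. If $m\geq d$, then $q^{n-m}\ris m/\ris d$ has non-negative coefficients. If $m<d$, it has no term of degree at most $n-d$.
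\end{proof}

\begin{lemma}\label{lem:reduce}
Fix $d$ and $i$. If $b_{d,i}(G)\geq0$ for all connected graphs with exactly $d+i$ vertices, then the same holds for all connected graphs with more vertices.
\end{lemma}
\begin{proof}
Use induction on the number of edges. Trees are covered by Lemma~\ref{lem:tree}. Otherwise apply \eqref{eq:dc} to an edge lying on a cycle.
\end{proof}

Let $s=d-1$. The rational function $F_G/\ris d$ has at most simple poles at $-1,\ldots,-s$. Its polynomial part is monic of degree $n-d$, or zero if $n<d$. So for $n\leq d+i$, partial fractions give
\begin{equation}\label{eq:poles}
b_{d,i}(G)=\mathbf 1_{n=d+i}+\frac{(-1)^{n+i}}{s!}\sum_{a=1}^s(-1)^a\binom sa\frac{\chi_G(a)}{a^{i+1}}.
\end{equation}
Write $P_a=\chi_G(a)/a^n$. For $n=d+i$, the inequality $b_{d,i}(G)\geq0$ becomes
\begin{equation}\label{eq:T}
\sum_{a=1}^s(-1)^{s-a}\binom sa a^sP_a\leq s!.
\end{equation}

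\begin{prop}\label{prop:high}
Inequality \eqref{eq:T} holds for connected graphs with $n>2s^2$. Consequently $b_{d,i}(G)\geq0$ whenever $G$ is connected and $2d^2\leq i\leq n-d$.
\end{prop}
\begin{proof}
A spanning tree shows that $P_a\leq(1-1/a)^{n-1}\leq e^{-(n-1)/s}\leq e^{-2s}$. So the left-hand side of \eqref{eq:T} is at most $2^ss^se^{-2s}\leq(s/e)^s\leq s!$. Now apply Lemma~\ref{lem:reduce}.
\end{proof}

When $d\leq\ka(G)$, the coefficients with $i>n-d$ vanish. So Proposition~\ref{prop:high} proves the last assertion of Theorem~\ref{thm:main}.

\subsection{Proof of case (b)}
\begin{lemma}\label{lem:small}
If $H$ is connected, is not bipartite, and has $m$ vertices with $4\leq m\leq8$, then $b_{5,m-4}(H)\geq0$.
\end{lemma}
\begin{proof}
Let $A_r$ be the number of partitions of the vertices of $H$ into $r$ independent sets. Then $\chi_H(1)=\chi_H(2)=0$, $\chi_H(3)=6A_3$ and $\chi_H(4)=24(A_3+A_4)$. By \eqref{eq:poles},
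$$b_{5,m-4}(H)=(A_3+A_4)\,4^{3-m}-A_3\,3^{3-m}.$$
A partition with three classes of sizes $m_1,m_2,m_3$ has $\sum_\ell(2^{m_\ell-1}-1)$ refinements with four classes. For $m=4,\ldots,8$, this is at least $1,2,3,5,7$ respectively.

Conversely, given a partition into four independent sets, join two classes when $H$ has an edge between them. The resulting graph on four vertices is connected and not bipartite, so it has at most two non-edges. Hence at most two pairs of classes can be merged.

It follows that $A_3+A_4\geq\lambda A_3$ with $\lambda=\frac32,2,\frac52,\frac72,\frac92$ respectively. In each case $\lambda\geq(4/3)^{m-3}$.
\end{proof}

\begin{prop}\label{prop:five}
If $G$ is connected and $i\leq n-5$, then $b_{5,i}(G)\geq0$.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:reduce} we may assume that $n=i+5$. Then \eqref{eq:T} reads
\begin{equation}\label{eq:T4}
256P_4-324P_3+96P_2\leq24.
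\end{equation}
For $n\geq10$, the left-hand side is at most $256(3/4)^9+96\cdot2^{-9}<20$.

For $5\leq n\leq9$ we use induction on the number of edges. Trees are covered by Lemma~\ref{lem:tree}. If some edge $e$ lies on a cycle and $G/e$ is not bipartite, we conclude by \eqref{eq:dc} and Lemma~\ref{lem:small}. If $G$ has an even cycle, then any edge of it will do. If $G$ has an odd cycle and another cycle, take an edge of the second that is not on the first.

It remains to consider graphs with a single cycle, of odd length $\ell$. If $\ell=3$, then Lemma~\ref{lem:tree} applies with $r=3$. If $\ell\geq5$, then $\chi_G(q)=(q-1)^n-(q-1)^{n-\ell+1}$. So the left-hand side of \eqref{eq:T4} is at most $256(3/4)^n-303(2/3)^n$, which is less than $21$ for $5\leq n\leq9$.
\end{proof}

This proves (b) for $d=5$. For $d=4$, we have $b_{4,i}=4b_{5,i}+b_{5,i-1}\geq0$ when $i\leq n-5$, and the leading coefficient $b_{4,n-4}$ is $1$. For $d\in\{2,3\}$, the graph has an edge and (c) applies.

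\section{Graphs with many edges: proof of case (a)}\label{sec:large}
We shall extract the coefficients of $F_G/\ris d$ by Cauchy's formula, as in the usual proofs of local limit theorems (see \cite{Bender}). The main point is an upper bound for $|F_G|$ on circles that holds for all graphs.

\subsection{The chromatic polynomial on a circle}
We use the following inequality \cite[Theorem 3]{Dong}, which is an equality for complete graphs: for every graph $G$ on $n$ vertices and every $\rho>0$,
\begin{equation}\label{eq:Dong}
nF_G(\rho)\leq(\rho+n-1)\sum_{u}F_{G-u}(\rho).
\end{equation}
The idea of combining it with Lemma~\ref{lem:vertex} also comes from \cite{Dong}, where it serves to bound $F_G'/F_G$ on the positive axis.

\begin{prop}\label{prop:circle}
Let $G$ have $\nu$ non-isolated vertices. Let $z$ be a complex number of modulus $\rho>0$ and argument $\theta$, and let $y=\rho(1-\cos\theta)$ and $A=(1+\rho)^2$. Then
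$$|F_G(z)|\leq F_G(\rho)\left(1+\frac{\nu}{A+3}\right)^{-y/9}.$$
\end{prop}
\begin{proof}
We use induction on $n$. The case $\nu=0$ is trivial, and an isolated vertex multiplies both sides by $\rho$. So assume $\nu=n\geq2$. For a vertex $u$ of degree $\de$, put
$$g=\big(\rho+\de-|z+\de|\big)\frac{F_{G-u}(\rho)}{F_G(\rho)}\ \geq\ \frac{\de y}{\rho+\de}\cdot\frac{F_{G-u}(\rho)}{F_G(\rho)}.$$
The inequality holds because $(\rho+\de)^2-|z+\de|^2=2\de y$. We choose $u$ as follows.
\begin{itemize}
\item If some vertex has degree $1$, take it. Then $F_G=(q+1)F_{G-u}$, so $g\geq y/A$.
\item Otherwise, if some vertex has degree $\de\leq\rho$, take it. Then $\de/(\rho+\de)\geq1/\rho$ because $2\leq\de\leq\rho$. Lemma~\ref{lem:vertex}(iii) gives $g\geq y/(e\rho^2)$.
\item Otherwise all degrees exceed $\rho$. By \eqref{eq:Dong} we can take $u$ with $F_G(\rho)\leq(\rho+n-1)F_{G-u}(\rho)$. Then $g\geq y/(2(\rho+n-1))$.
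\end{itemize}
In all cases $g\geq y/(3(A+n))$.

In all cases too, $G-u$ and the graphs $H$ of Lemma~\ref{lem:vertex}(ii) have at least $n-3$ non-isolated vertices. Indeed, in the first case there is no $H$, and at most one vertex of $G-u$ is isolated. In the other two cases $G-u$ has no isolated vertex, so $H$ has at most one.

By Lemma~\ref{lem:vertex}(ii), the triangle inequality and induction,
$$|F_G(z)|\leq(1-g)\,F_G(\rho)\left(\frac{A+n}{A+3}\right)^{-y/9}.$$
Finally $1-g\leq e^{-y/(3(A+n))}\leq\big(1+\frac3{A+n}\big)^{-y/9}$.
\end{proof}

\subsection{Extracting the coefficients}
By case (b) we may assume $d\geq6$. Let $G$ be connected, with $\ka(G)\geq d$ and at least $\exp(C\log^2d)$ edges. Then $\log n\geq\frac C2\log^2d$, and we take $C$ large enough that $n>3d^2$. Write $b_i=b_{d,i}(G)$. By Proposition~\ref{prop:high}, we only need to show $b_i\geq0$ for $i<2d^2$.

Write $F_G=\sum_{\ell=1}^nc_\ell q^\ell$. The $c_\ell$ are positive, and they form a log-concave sequence by Huh's theorem \cite{Huh}. So the ratios $\rho_\ell=c_\ell/c_{\ell+1}$ are non-decreasing. Let $L=\sum_{a=1}^{d-1}1/a\leq2\log d$.

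\smallskip\noindent\emph{Step 1: two easy ranges.} Let $h_r$ be the complete homogeneous symmetric polynomial. Expanding $1/\ris d$ at $0$ and at $\infty$ gives
$$b_i=\frac1{(d-1)!}\sum_{r=0}^i(-1)^rh_r\big(1,\tfrac12,\ldots,\tfrac1{d-1}\big)\,c_{i+1-r}=\sum_{r\geq0}(-1)^rh_r(1,2,\ldots,d-1)\,c_{i+d+r}.$$
We have $h_{r+1}\leq h_1h_r$ at positive arguments. So the terms of the first sum are non-increasing in absolute value if $i=0$ or $\rho_i\leq1/L$, and those of the second if $\rho_{i+d}\geq d^2$. In these cases $b_i\geq0$. From now on we assume
$$i\geq1\quad\textrm{and}\quad1/L<\rho_i\leq\rho_{i+d}<d^2.$$

\smallskip\noindent\emph{Step 2: choice of the circle.} The function $\mu(\rho)=\sum_{a=0}^{d-1}\rho/(\rho+a)$ is increasing, with values in $(1,d)$. Let $m$ be the least integer greater than $i$ such that $m-i\geq\mu(\rho_m)$. Then $i+2\leq m\leq i+d\leq3d^2$. Since $m-1-i<\mu(\rho_{m-1})\leq\mu(\rho_m)$, we have $0\leq m-i-\mu(\rho_m)<1$.

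Choose $\tau\in[1-\frac1{2m},1-\frac1{4m}]$ so that the distance from $\rho:=\tau\rho_m$ to the integers is at least $\min(\frac12,\frac{\rho_m}{8m})$. This distance is at least $1/(24d^2L)\geq d^{-5}$. We have $1/(2L)<\rho<d^2$. Also $\tau\mu(\rho_m)\leq\mu(\rho)\leq\mu(\rho_m)\leq m$, so
\begin{equation}\label{eq:mean}
|\mu(\rho)-(m-i)|\leq2.
\end{equation}

Let $p_\ell=c_\ell\rho^\ell/F_G(\rho)$, which defines a unimodal probability distribution. The sequence $c_\ell\rho_m^\ell$ is maximal at $\ell=m$, so $p_\ell\leq p_m\tau^{\ell-m}\leq2p_m\tau^\ell$. Hence
\begin{equation}\label{eq:pm}
\max_\ell p_\ell\leq2p_m\quad\textrm{and}\quad p_m\geq\frac1{8m}\geq\frac1{24d^2}.
\end{equation}
For $\theta\in[-\pi,\pi]$, let $\zeta=\exp(\theta\sqrt{-1})$ and
$$\varphi(\theta)=\frac{F_G(\rho\zeta)}{F_G(\rho)}=\sum_\ell p_\ell\zeta^\ell,\qquad\psi(\theta)=\zeta^{i-m}\prod_{a=0}^{d-1}\frac{\rho\zeta+a}{\rho+a}.$$
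Since $F_G/\ris d$ is a polynomial, Cauchy's formula holds on the circle of radius $\rho$ and gives
$$\frac{b_i\,\rho^i\langle\rho\rangle_d}{F_G(\rho)}=\frac1{2\pi}\int_{-\pi}^\pi\frac\varphi\psi\,\zeta^{-m}d\theta=p_m+\frac1{2\pi}\int_{-\pi}^\pi\varphi\Big(\frac1\psi-1\Big)\zeta^{-m}d\theta.$$
We show that the last term has modulus less than $p_m$. Let $\sigma=\sqrt{1+\rho L}$ and $\theta_0=1/(20\sigma)$.

\smallskip\noindent\emph{Step 3: the arc $|\theta|\leq\theta_0$.} By unimodality and \eqref{eq:pm}, we have $|(1-\zeta)\varphi|\leq\sum_\ell|p_\ell-p_{\ell-1}|\leq4p_m$. So $|\varphi|\leq2\pi p_m/|\theta|$.

Next, $\psi$ is the characteristic function of $Y=i-m+\sum_aY_a$, where the $Y_a$ are independent Bernoulli variables of means $\rho/(\rho+a)$. The variance of $Y$ is at most $\rho L$, so $\mathbb E\,Y^2\leq4\sigma^2$ by \eqref{eq:mean}. Thus $|1-\psi|\leq2\sigma|\theta|\leq1/10$, and $|1/\psi-1|\leq3\sigma|\theta|$. This arc therefore contributes at most $6\sigma\theta_0\,p_m=0.3\,p_m$.

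\smallskip\noindent\emph{Step 4: the rest of the circle.} For $|\theta|\geq\theta_0$, we have
$$y:=\rho(1-\cos\theta)\geq\frac{2\rho\theta_0^2}{\pi^2}\geq\frac{\rho}{2000(1+\rho L)}\geq\frac1{6000L}\geq\frac1{12000\log d}.$$
We also have $|\psi|^2=\prod_{a=1}^{d-1}(1-w_a)$, where $w_a=2ay/(\rho+a)^2\leq2y/a$. By the choice of $\rho$,
$$1-w_a\geq\frac{(\rho-a)^2}{(\rho+a)^2}\geq d^{-15}.$$
Considering separately $w_a\leq1/2$ and $w_a>1/2$, we get $-\log(1-w_a)\leq30w_a\log d$. Hence $1/|\psi|\leq\exp(60y\log^2d)$.

Since $(1+\rho)^2+3\leq d^5$, Proposition~\ref{prop:circle} gives $|\varphi|\leq(n/d^5)^{-y/9}$. Therefore
$$|\varphi|\,\Big|\frac1\psi-1\Big|\leq\frac{2|\varphi|}{|\psi|}\leq2\exp\Big(-y\Big(\frac{C}{18}\log^2d-\frac59\log d-60\log^2d\Big)\Big).$$
By the lower bound on $y$, this is at most $1/(48d^2)$ once $C$ exceeds an absolute constant. By \eqref{eq:pm}, this part of the circle then contributes at most $0.5\,p_m$.

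The total error is at most $0.8\,p_m$, so $b_i>0$. This proves case (a).

\section{A special case, and the remaining problem}\label{sec:special}
\subsection{Independence number two: proof of case (d)}
Here the gap $\ka(G)-\omega(G)$ can be arbitrarily large: it equals $r$ for the join of $r$ pentagons. We nevertheless obtain a subtraction-free recursion, and with it the following stronger form of case (d).

\begin{prop}
If $G$ has a subgraph $H$ with $\ka(H)\geq d$ and independence number at most $2$, then $F_G$ is a sum of polynomials of the form $q^r\ris m$ with $m\geq d$.
\end{prop}
\begin{proof}
We use induction on the number of vertices, and then on the number of edges. If $e$ is an edge outside $H$, then $G-e$ and $G/e$ both satisfy the hypothesis. Indeed, identifying two non-adjacent vertices of $H$ neither lowers its chromatic number nor raises its independence number. An isolated vertex outside $H$ contributes a factor $q$. So we may assume $G=H$. If $G$ is complete there is nothing to prove.

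Otherwise let $u,v$ be non-adjacent, and let $G_0=G-u-v$. The vertices of $G_0$ split into the set $Z$ of common neighbors, the set $U$ of neighbors of $u$ only, and the set $W$ of neighbors of $v$ only. Both $U$ and $W$ are cliques. Let $G^*$ be obtained by identifying $u$ and $v$, and let $G'$ be $G^*$ with a new vertex adjacent exactly to $Z$. This is the Kelmans transformation of $G$, whose effect on chromatic polynomials was studied by Csikv\'ari \cite{Csik}.

Consider a proper $q$-coloring of $G_0$. Let $f$ be the number of unused colors. Let $\alpha$ (resp. $\beta$) be the number of colors used only on $U$ (resp. only on $W$). Let $\eta$ be the number of colors used on both $U$ and $W$. These last colors do not appear on $Z$, since color classes have size at most $2$. The coloring has $(f+\alpha)(f+\beta)$ extensions to $G$ and $f(f+\alpha+\beta+\eta)$ extensions to $G'$. The difference is $\alpha\beta-f\eta$.

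For $x\in U$ and $y\in W$, let $H_{xy}$ be the join of $G_0-x-y$ with an edge. Its chromatic polynomial counts the colorings of $G_0$ in which $\{x\}$ and $\{y\}$ are color classes. When $x,y$ are non-adjacent, it also counts the colorings of $G_0$ in which $\{x,y\}$ is a color class and an unused color is marked. So, summed over all colorings, $\alpha\beta$ gives the sum of $\chi_{H_{xy}}$ over all pairs $(x,y)$, and $f\eta$ gives the sum over the non-adjacent pairs. As $H_{xy}$ has $n-2$ vertices, we obtain
$$F_G=F_{G'}+\sum_{x,y\textrm{ adjacent}}F_{H_{xy}}=qF_{G^*}+\sum_{\ell=1}^{|Z|}F_{G^*_\ell}+\sum_{x,y\textrm{ adjacent}}F_{H_{xy}},$$
where, by Lemma~\ref{lem:vertex}(i), each $G^*_\ell$ is $G^*$ with some edges added.

All graphs on the right-hand side have fewer than $n$ vertices and independence number at most $2$. They also have chromatic number at least $d$. This is clear for $G^*$ and $G^*_\ell$. For $H_{xy}$, it holds because $\{u,y\}$ and $\{v,x\}$ are independent in $G$.
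\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\subsection{The remaining problem}
Theorem~\ref{thm:main} falls short of the following statement.

\begin{conj}\label{conj}
Inequality \eqref{eq:sign} holds for every graph $G$, every $d\leq\ka(G)$, and all $i,j\geq0$.
\end{conj}

By Lemma~\ref{lem:reduce} and Proposition~\ref{prop:high}, Conjecture~\ref{conj} for $d=s+1$ would follow from \eqref{eq:T} for the connected graphs with $s<n\leq2s^2$. We do not know whether this inequality holds for $s\geq5$.

The plain induction on edges would prove it if $b_{d,n-d+1}(G)$ were always non-negative, but this is false. By \eqref{eq:poles}, a connected graph with $n\geq3$ satisfies $b_{4,n-3}(G)=(9P_3-12P_2)/6$. For $K_{m,m}$ we have $P_3<6(2/9)^m$ and $P_2=2/4^m$, so this number is negative for large $m$. This is McDiarmid's example showing that $P_a$ need not increase with $a$; see \cite{Fad}.

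We also do not know a subtraction-free interpretation of $\hc_d^{(i)}(-j)$ that is valid throughout cases (a) and (b).

\end{document}
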